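\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}

\title{Means and Categories of Dimension Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A category is dimension zero over a commutative ring when all of its finitely generated representations have finite length. Wiltshire-Gordon characterized these categories by the existence of a homological modulus, which requires solving infinitely many systems of linear equations. For a category generated by one object under finite coproducts, we replace the modulus by a single arrow, called a mean, whose definition involves no linear algebra. A version of the criterion holds for every category with finite coproducts. For one generator, we show that the smallest modulus grows either linearly or exponentially. For the free algebras in the variety generated by a finite algebra, we show that dimension zero is decidable.
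\end{abstract}

\maketitle

\section{Introduction}

Call a category $\D$ \textbf{dimension zero} over a commutative ring $k$ if every finitely generated functor from $\D$ to $k$-modules has finite length. If $\D$ has one object, this happens exactly when $k$ is Artinian and there are finitely many arrows, by theorems of Connell \cite{Connell} for groups and Zel$'$manov \cite{Zelmanov} for monoids.

With infinitely many objects, a further condition appears. Write $x\leq_d y$ if some $k$-linear combination of endomorphisms of $x$ that factor through $y$ acts as the identity on $k\Hom(d,x)$. A \textbf{homological modulus} assigns to each object $d$ a finite set of objects $\mu(d)$, so that every $x$ satisfies $x\leq_d y$ for some $y\in\mu(d)$.

\begin{thm}[Wiltshire-Gordon \cite{WG}]\label{thm:WG}
The category $\D$ is dimension zero over $k$ exactly when $k$ is Artinian, the hom-sets of $\D$ are finite, and there is a homological modulus over $k$.
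\end{thm}

To apply this theorem, one must guess $\mu$ and then solve a linear system for every pair $(d,x)$. For arbitrary categories the linear algebra is unavoidable, since the criterion can encode a rank condition on any sequence of $0$-$1$ matrices (Example \ref{ex:matrices}).

However, many of the motivating examples have finite coproducts: finite sets, pointed sets, relations, and vector spaces over a finite field. We show that when finitely many objects generate $\D$ under coproducts, the linear algebra can be removed entirely.

\subsection{Definitions}
Categories are essentially small, and $k$ is nonzero. Suppose $\D$ has finite coproducts. A set of objects \textbf{generates} $\D$ if every object is a retract of a finite coproduct of copies of them.

Fix an object $g$, and write $ng$ for the coproduct of $n$ copies of $g$. For $n\geq1$, the elements of
$$F(n)=\Hom(g,ng)$$
are the $n$-ary \textbf{operations} of $g$. The coproduct inclusions $x_1,\ldots,x_n$ are the \textbf{variables}. We have $\Hom(dg,ng)=F(n)^d$, and composition is substitution of operations for variables. Thus the objects $ng$ are the free algebras of a variety, and the operations are its terms. Every variety of algebras arises this way.

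\begin{defn}\label{defn:mean}
An operation $q$ of arity $\ell\geq2$ is a \textbf{mean} if there is a number $r$ with the following property. The variables of any operation $t$ can be partitioned into at most $r$ parts, so that $t$ is unchanged by
\begin{itemize}
\item permuting the variables of one part, and by
\item replacing each of $\ell$ distinct variables $z_1,\ldots,z_\ell$ of one part with $q(z_1,\ldots,z_\ell)$.
\end{itemize}
It is a \textbf{mean over $k$} if $\ell$ is divisible by every prime that is not invertible in $k$.
\end{defn}

For vector spaces over a finite field in which $\ell\neq0$, the usual average is a mean: sort the variables of a linear form by their coefficients.

\subsection{Results}

\begin{thm}\label{thm:main}
Let $\D$ be a category with finite coproducts that is generated by finitely many objects. Then $\D$ is dimension zero over $k$ if and only if $k$ is Artinian, the hom-sets are finite, and every object has a mean over $k$. If a single object $g$ generates $\D$, it is enough to find a mean over $k$ for $g$.
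\end{thm}

Without finite generation, a weakened modulus remains, in which arbitrarily large coproducts are allowed.

\begin{thm}\label{thm:general}
A category with finite coproducts is dimension zero over $k$ if and only if
\begin{enumerate}
\item $k$ is Artinian and the hom-sets are finite,
\item every object has a mean over $k$, and
\item for every $d$ there is a finite set of objects $\gamma(d)$ such that every $x$ satisfies $x\leq_d ng$ for some $g\in\gamma(d)$ and some $n\geq1$.
\end{enumerate}
\end{thm}

\subsection{Growth of the modulus}
Given $g$ and $d\geq1$, let $\rho(d)$ be the least $\rho\geq1$ such that $ng\leq_{dg}\rho g$ for all $n\geq1$, or $\infty$ if there is none. This is the smallest modulus on the objects $ng$. In \cite{WG}, the category of relations is singled out for having a modulus that is not linear in $d$. It turns out that nothing lies between linear and exponential growth.

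\begin{thm}\label{thm:growth}
Let $k$ be a field. Suppose that all $F(n)$ are finite, that $|F(2)|>1$, and that $g$ has a mean over $k$. Then, for some constant $C$, one of the estimates
$$d\leq\rho(d)\leq Cd,\qquad\qquad \frac{2^d}{C\sqrt d}\leq\rho(d)\leq C^d$$
holds for all $d$. The same alternative holds for every field over which $g$ has a mean. Finite sets give the first alternative, and relations give the second.
\end{thm}

\subsection{Deciding dimension zero}

\begin{thm}\label{thm:decide}
Let $A$ be a finite algebra with finitely many basic operations, and let $\D$ be the category of finitely generated free algebras in the variety generated by $A$. There is an algorithm that computes from $A$ an integer $\delta$ such that $\D$ is dimension zero over an Artinian ring $k$ exactly when $\delta$ is invertible in $k$. Either $\delta=0$, or $\delta$ is a (possibly empty) product of primes at most $|A|$.
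\end{thm}

\subsection{Earlier work}
Several cases of the ``if'' direction of Theorem \ref{thm:main} were known, by different methods. For pointed sets and sets, see \cite{Pirashvili,WGUniform,SS,WG}. Kuhn \cite{Kuhn} treated vector spaces using idempotents of Kov\'acs \cite{Kovacs}. Projective modules over finite rings were treated by Djament--Touz\'e--Vespa \cite[\S11]{DTV} and Djament--Gaujal \cite{DG}. Relations were treated by Bouc--Th\'evenaz \cite{BT} and by Gitlin \cite{Gitlin}, who allowed any finite idempotent semiring, over an infinite field. An analogue of $\leq_d$ for the opposite category appears in the study of clonoids as ``uniform generation by minors'' \cite{MW,FKR}.

The word ``mean'' is borrowed from \cite{EGH}, where it denotes a symmetric idempotent operation; our condition is different. Our expansion in characters extends the Fourier transform familiar from the additive case. We also use a classical argument of Bochert on permutation groups, and the theorems of Taylor \cite{Taylor} and Barto--Kozik \cite{BK} on idempotent algebras.

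\section{Supporting results and Examples}

\subsection{The relation $\leq_d$}
We recall from \cite[\S2.1]{WG} that $\leq_d$ is transitive, that $x\leq_d y$ when $x$ is a retract of $y$, and that $d\leq_d y$ forces $d$ to be a retract of $y$. Since $ng$ is a retract of $(n+1)g$ for $n\geq1$, the function $\rho$ is nondecreasing.

\begin{lem}\label{lem:rings}
If $\Hom(d,x)$ is finite, then $x\leq_d y$ holds over $k$ if and only if it holds over the algebraic closure of $k/\mathfrak m$ for every maximal ideal $\mathfrak m$.
\end{lem}

\begin{proof}
One direction is clear. For the other, let $J$ be the $\mathbb Z$-span of the matrices by which the endomorphisms factoring through $y$ act on $\mathbb Z\Hom(d,x)$. It is closed under multiplication. Let $a$ generate the ideal of integers $b$ with $b\cdot1\in J$. It suffices to show that $a$ is nonzero in each $k/\mathfrak m$.

A linear system over a prime field that is solvable in an extension is solvable in the prime field. If the relation holds over $\mathbb Q$, then $a\neq0$. If it holds over $\mathbb F_p$, some $j\in J$ is congruent to the identity modulo $p$. By the Cayley--Hamilton theorem $\det(j)\cdot1\in J$, so $p\nmid a$.
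\end{proof}

\subsection{Useful properties of means}
An \textbf{algebra} is a set on which the operations act, compatibly with variables and substitution. For example, $F(n)$ is the free algebra on $n$ variables. An algebra is \textbf{faithful} if it is nonempty and distinct operations induce distinct functions on it. A \textbf{polynomial} is a function obtained from an operation by fixing the values of some variables. An arrow $s\in F(n)^n$ factors through $\rho g$ exactly when its entries lie in a subalgebra generated by $\rho$ elements.

Two variables lie in the same \textbf{symmetry class} of $t$ if exchanging them fixes $t$. If $t$ is symmetric in a set $Z$ of variables, write $t(\nu;w)$ for its value when $Z$ receives the multiset $\nu$ and the other variables receive the tuple $w$. We write multisets additively. The second condition of Definition \ref{defn:mean} then reads
\begin{equation}\label{eq:mean}
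t(a_1+\cdots+a_\ell+\nu;\,w)=t(\ell\, q(a_1,\ldots,a_\ell)+\nu;\,w).
\end{equation}

\begin{lem}\label{lem:means}
Let $q$ be a mean of arity $\ell$, with bound $r$.
\begin{enumerate}
\item Identity \eqref{eq:mean} holds for every set $Z$ of more than $r\ell$ variables in which $t$ is symmetric.
\item If there is also a mean of arity $\ell'$, then there is one of arity $\ell\ell'$.
\item The algebra $F(r^2\ell)$ is faithful.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Some $\ell$ variables of $Z$ lie in one part, and symmetry gives the identity for any other $\ell$.

(2) Let $q'$ be the second mean, and use the common refinement of the two partitions. Divide $\ell\ell'$ variables of one part into $\ell'$ groups of size $\ell$. Replace the groups by their means $q_1,\ldots,q_{\ell'}$, and then apply \eqref{eq:mean} for $q'$ a total of $\ell$ times. This shows that $q'(q_1,\ldots,q_{\ell'})$ is a mean.

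(3) The algebra $F(r^2\ell)$ separates operations of arity at most $r^2\ell$. If $t\neq t'$ have larger arity, some $\ell$ variables share a part for both. Identifying these variables gives two operations of smaller arity. They are distinct, because substituting $q$ recovers $t$ and $t'$. Conclude by induction.
\end{proof}

\subsection{Examples}

\begin{ex}[Bounded essential arity]
Suppose every operation depends on a bounded number of variables; such algebras are studied in \cite{KK}. Put the unused variables in one part and the rest in singletons. Then every operation of arity at least two is a mean. This covers finite sets, finite pointed sets, and finite $G$-sets for a finite group $G$.
\end{ex}

\begin{ex}[Matrices over a semiring]
Let $Q$ be a finite semiring, and let the operations be the linear forms over $Q$. If $\ell$ is invertible in $Q$, then $\ell^{-1}\sum z_i$ is a mean. Conversely, if $\sum a_iz_i$ is a mean, testing it on a long sum of variables gives $\ell a_i=1$. For the Boolean semiring, which gives the category of relations, there are means of every arity. For $\mathbb N/(2=3)$ there are none.
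\end{ex}

\begin{ex}[Bands]
A band is a semigroup satisfying $x^2=x$, and it is normal if $xyzw=xzyw$. In a variety of normal bands, a word is determined by its first letter, last letter, and set of letters, so $z_1\cdots z_\ell$ is a mean for every $\ell\geq2$. Conversely, a mean makes a long product symmetric in two interior variables. Identifying variables then gives $xyzw=xzyw$. So the free objects of a variety of bands form a category of dimension zero over every Artinian ring if the variety is normal, and over no ring otherwise.
\end{ex}

\begin{ex}[Symmetry is not enough]
Let $e_1,e_2$ be the primitive idempotents of $\mathbb F_2\times\mathbb F_2$, and equip this set with the two operations $e_j(x+y)$. Its terms are the variables and the forms $e_j\sum_{i\in S}x_i$, so each has at most two symmetry classes. A mean would satisfy $\ell q=\sum z_i$, and no term does. The free algebras are therefore not dimension zero over any ring.
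\end{ex}

\begin{ex}[Infinitely many generators]
The poset $(\mathbb N,\leq)$ has finite coproducts, and every object has means of all arities because every $F(n)$ is a singleton. It is not dimension zero, so condition (3) of Theorem \ref{thm:general} is needed.
\end{ex}

\begin{ex}[Categories without coproducts]\label{ex:matrices}
Let $N_0=(1),N_1,N_2,\ldots$ be nonempty $0$-$1$ matrices. Form a category with objects $0,1,2,\ldots$ as follows. Apart from identities, the arrows $i\to j$ are a zero arrow and the pairs $(u,v)$, where $u$ indexes a row of $N_i$ and $v$ a column of $N_j$. The arrow $(u,v)\colon i\to j$ followed by $(u',v')$ is $(u,v')$ if the $(u',v)$ entry of $N_j$ is $1$, and is zero otherwise.

Let $k$ be a field and $d\neq i$. Then $k\Hom(d,i)$ is the direct sum of the line spanned by the zero arrow and some copies of the domain of $N_i$. The zero endomorphism of $i$ projects onto the line. On the other summands, the non-identity endomorphisms span the matrices $BN_i$, with $B$ arbitrary. All non-identity endomorphisms factor through the object $0$, while the identity factors through no other object. By Theorem \ref{thm:WG}, the category is dimension zero exactly when all but finitely many $N_i$ have linearly independent columns over $k$.
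\end{ex}

\section{Proofs}

In \S\S\ref{sec:periodic}--\ref{sec:necessity}, we fix an object $g$ for which every $F(n)$ is finite. The letter $K$ denotes an algebraically closed field. Square brackets denote basis vectors of free vector spaces.

\subsection{Symmetry and periodicity}\label{sec:periodic}
We first show that a mean and a modulus each imply the following two conditions. Here ``large'' means larger than some bound independent of the operation.
\begin{itemize}
\item[(S)] Every operation has at most $r$ symmetry classes, for some fixed $r\geq1$.
\item[(P$_m$)] If $t$ is symmetric in a large set $Z$, then it satisfies
\begin{equation}\label{eq:period}
t(a+(m+1)b+\nu;\,w)=t((m+1)a+b+\nu;\,w).
\end{equation}
\end{itemize}
We check identities in a finite faithful algebra $A$. The advantage is that a large multiset in $A$ contains some element with large multiplicity.

\begin{lem}\label{lem:monomial}
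Let $A$ be finite and faithful, assume \textup{(S)}, and put $M=r!$. If $t$ is symmetric in a large set $Z$, then its value $t(\nu;w)$ in $A$ depends only on $w$ and on the monomial $T^\nu$ in
$$K[T_a:a\in A]\,/\,(T_a^{2M}-T_a^M:a\in A).$$
\end{lem}

\begin{proof}
Substitute into $Z$ variables $z_1,\ldots,z_{r+1}$ with multiplicities $1,\ldots,r+1$, and put distinct variables in all other places. By (S), the result is symmetric in some $z_i,z_j$ with $i<j$. A large multiset $\nu$ has enough copies of one element to supply the values of all the other $z_l$. Hence
$$t(ia+jb+\nu;w)=t(ja+ib+\nu;w)$$
for all $a,b,\nu,w$. Now $i\leq M$, and $j-i$ divides $M$. Iterating, we may replace $M$ copies of $b$ by $M$ copies of $a$ whenever $a$ occurs at least $M$ times and $b$ at least $2M$ times. These moves connect any two multisets of equal size with the same monomial.
\end{proof}

\begin{lem}\label{lem:meanperiod}
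If $g$ has a mean of arity $\ell$, then \textup{(S)} holds, and \textup{(P$_m$)} holds for some $m\geq1$ coprime to $\ell$.
\end{lem}

\begin{proof}
Condition (S) is clear, and Lemma \ref{lem:means} supplies a finite faithful $A$. Let $m$ be the largest divisor of $M$ coprime to $\ell$. Choose a power $L>1$ of $\ell$ with $L\geq M$ and $M\mid Lm$, and a mean $q$ of arity $L$.

In \eqref{eq:period}, the large multiset $\nu$ contains $(m+2)(L-1)$ copies of some $o\in A$. Let $\nu'$ be the remainder, and put $a'=q(a,o,\ldots,o)$ and $b'=q(b,o,\ldots,o)$. By \eqref{eq:mean}, the two sides of \eqref{eq:period} equal
$$t(La'+L(m+1)b'+\nu';w)\quad\text{and}\quad t(L(m+1)a'+Lb'+\nu';w).$$
These agree by Lemma \ref{lem:monomial}.
\end{proof}

\begin{lem}\label{lem:modperiod}
If $\rho(1)$ is finite over $K$, then $A=F(\rho(1))$ is faithful, \textup{(S)} holds, and \textup{(P$_m$)} holds for some $m\geq1$ invertible in $K$.
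\end{lem}

\begin{proof}
Points of $A^n$ are arrows $ng\to\rho(1)g$. So the definition of $\rho(1)$ gives:
\begin{equation}\label{eq:indep}
\text{if $\xi\in KF(n)$ evaluates to $0\in KA$ at every point of $A^n$, then $\xi=0$.}
\end{equation}
In particular $A$ is faithful.

Let $G$ be the group of permutations of the variables that fix $t$. The alternating sum of the $[\pi t]$, over the permutations $\pi$ of any $|A|+1$ variables, vanishes at every point, since two of those variables have equal values. By \eqref{eq:indep} it is zero. Hence every set of $|A|+1$ variables supports a nontrivial element of $G$.

We now use Bochert's argument; see \cite[\S3.3]{DM}. Call two variables linked if they are equal or some $3$-cycle in $G$ moves both. Overlapping $3$-cycles generate the alternating group on the union of their supports. So linkage is an equivalence relation, and $G$ contains the alternating group of each class.

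Let $X$ be a set of class representatives, and let $X_0\subseteq X$ be maximal among subsets supporting no nontrivial element of $G$. Then $|X_0|\leq|A|$. Suppose $|X\setminus X_0|>|A|$. Choose a nontrivial $\pi\in G$ supported in $X\setminus X_0$, and a variable $x$ that it moves. By maximality, some $\pi'\in G$ is supported in $X_0\cup\{x\}$ and moves $x$. The two supports meet in one point, so the commutator is a $3$-cycle supported in $X$, which is impossible. Thus there are at most $2|A|$ linkage classes.

In a linkage class with more than $|A|$ variables, two variables always have equal values. Invariance under its alternating group therefore implies symmetry. This proves (S) with $r=2|A|^2$.

Let $m$ be the largest divisor of $M$ invertible in $K$. In the finite-dimensional algebra of Lemma \ref{lem:monomial}, the elements $T_aT_b(T_b^m-T_a^m)$ vanish at every $K$-point. They lie in the nilradical, so there is an $n$ such that any product of $n$ of them is zero.

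For $S\subseteq\{1,\ldots,n\}$, form $t_S$ by substituting into $Z$ the multiset
$$\sum_{i\notin S}\big(z_i+(m+1)z_i'\big)+\sum_{i\in S}\big((m+1)z_i+z_i'\big),$$
with distinct variables in all other places. By Lemma \ref{lem:monomial} and the choice of $n$, the sum $\sum_S(-1)^{|S|}[t_S]$ vanishes at every point. By \eqref{eq:indep}, $t_\varnothing=t_S$ for some nonempty $S$. Set $(z_i,z_i')=(a,b)$ for one $i\in S$, and set all other pairs to $(o,o)$, where $o$ has large multiplicity in $\nu$. This gives \eqref{eq:period}.
\end{proof}

\subsection{Normal forms and characters}\label{sec:characters}
In this subsection and the next two, we fix a finite faithful algebra $A$. We assume (S) and (P$_m$), with $m$ invertible in $K$.

For a finite set $E$, let $\Phi(E)$ be the set of nonempty multisets in $E$ of size $\equiv1\pmod m$, where two are identified if they have the same support and the same multiplicities modulo $m$. Two identified multisets of equal size are connected by the moves in \eqref{eq:period}.

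Put $\Gamma=\{\zeta\in K:\zeta^{m+1}=\zeta\}$. We extend any $\chi\colon E\to\Gamma$ to multisets by $\chi(\sum e_i)=\prod\chi(e_i)$. This defines a function on $\Phi(E)$.

\begin{lem}\label{lem:basis}
The nonzero maps $E\to\Gamma$, one from each proportionality class, give a basis for the $K$-valued functions on $\Phi(E)$.
\end{lem}

\begin{proof}
Proportional maps give proportional functions, since sizes are $1$ modulo $m$. The span is a unital subalgebra that separates points, so it is everything. The number of classes and the size of $\Phi(E)$ both equal $((m+1)^{|E|}-1)/m$.
\end{proof}

For $E=A$, fix representatives that each take the value $1$ somewhere. Call a function $H\colon\Phi(A)^h\times A^j\to A$ \textbf{stable} if, for every positive $N\equiv1\pmod m$, the function
\begin{equation}\label{eq:stable}
H(x_{11}+\cdots+x_{1N},\ \ldots,\ x_{h1}+\cdots+x_{hN};\ y_1,\ldots,y_j)
\end{equation}
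is induced by an operation. Lemma \ref{lem:basis} gives a unique expansion
\begin{equation}\label{eq:expansion}
[H(\sigma_1,\ldots,\sigma_h;y)]=\sum_{\chi_1,\ldots,\chi_h}\chi_1(\sigma_1)\cdots\chi_h(\sigma_h)\,v_{\chi_1,\ldots,\chi_h}(y)
\end{equation}
with coefficients in $KA$. A \textbf{character} is a representative $\chi$ that appears in a nonzero term of \eqref{eq:expansion} for some stable $H$ and some $y$. Every character already appears with $h=1$: fix suitable values of the other $\sigma_i$, and regard their elements as further entries of $y$.

\begin{lem}\label{lem:normal}
There is an integer $R\geq1$ such that every operation has the form
$$t=H\Big(\sum_{i\in Z_1}x_i,\ \ldots,\ \sum_{i\in Z_h}x_i;\ (x_i)_{i\in I}\Big),$$
where $H$ is stable, the sets $Z_1,\ldots,Z_h,I$ partition the variables, $h\leq R$, and $|I|\leq R$.
\end{lem}

\begin{proof}
If \eqref{eq:stable} is an operation for one $N$, identifying variables shows that it is one for every smaller admissible $N$. There are finitely many functions $H$ with $h\leq r$ and $j\leq J$. So there is an admissible $f(J)$ such that any of them that gives an operation for $N=f(J)$ is stable.

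Choose $N_1\geq m|A|$ large enough for (P$_m$), and put $N_{i+1}=\max(N_i,f(rN_i))+m$. Given $t$, there is an $i\leq r+1$ such that no symmetry class has size in $[N_i,N_{i+1})$. From each class of size at least $N_{i+1}$, remove fewer than $m$ variables to make its size $1$ modulo $m$. Call the resulting sets $Z_1,\ldots,Z_h$. At most $rN_i$ variables remain, and they form $I$.

By (P$_m$), $t$ factors through a function $H$ as displayed. This function is defined everywhere, because each $|Z_\beta|\geq m|A|$. It is stable, because each $|Z_\beta|\geq f(rN_i)$. Take $R=rN_{r+1}$.
\end{proof}

\begin{lem}\label{lem:factor}
Let $\chi$ be a character.
\begin{enumerate}
\item Let $\nu,\nu'$ be multisets in $A$ of equal size. Suppose $H(\nu+\tau;y)=H(\nu'+\tau;y)$ for all stable $H$ with $h=1$, all $y$, and all large $\tau$ of admissible size. Then $\chi(\nu)=\chi(\nu')$.
\item For every operation or polynomial $u$, the function $\chi\circ u$ is a product of functions of one variable.
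\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $H$ and $y$ with $v_\chi(y)\neq0$, an element $o$ with $\chi(o)=1$, and $j\geq0$ with $m$ dividing $|\nu|+j$. Put $\tau=jo+\sigma$. Every $\sigma\in\Phi(A)$ has arbitrarily large representatives, so we may compare coefficients of $\chi(\sigma)$. They are $\chi(\nu)v_\chi(y)$ and $\chi(\nu')v_\chi(y)$.

(2) It suffices to treat an operation $u(x,w)$, where $x$ is any one variable and $w$ is the tuple of the others. Consider the operation
$$H\big(u(x_0,w_0)+\cdots+u(x_r,w_r)+\tau;\,y\big),$$
where $\tau$ is a sum of further variables. By (S) it is symmetric in two of $x_0,\ldots,x_r$. Since the pairs $(x_i,w_i)$ can be permuted, it is symmetric in $x_0,x_1$. By (1), the function $f=\chi\circ u$ satisfies
$$f(x_0,w_0)f(x_1,w_1)\prod_{i\geq2}f(x_i,w_i)=f(x_1,w_0)f(x_0,w_1)\prod_{i\geq2}f(x_i,w_i).$$
If $f=0$ there is nothing to prove. Otherwise choose a point $o$ with $f(o)\neq0$, and use it to cancel the factors with $i\geq2$. Exchanging one coordinate at a time now gives
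$$f(z_1,\ldots,z_n)f(o)^{n-1}=\prod_i f(o_1,\ldots,z_i,\ldots,o_n).\qedhere$$
\end{proof}

A \textbf{sum} is an operation $c$ of arity $N>1$, with $N\equiv1\pmod m$, such that every character satisfies
$$\chi(c(z_1,\ldots,z_N))=\chi(z_1)\cdots\chi(z_N).$$
By composing and identifying variables, one sum yields sums of all such arities.

\begin{lem}\label{lem:sum}
Put $m'=\gcd(m,|A|!)$.
\begin{enumerate}
\item If there is a mean of arity coprime to $m$, then there is a sum.
\item If there is a sum, then every character satisfies $\chi^{m'+1}=\chi$, and there is a mean of every arity $\ell\geq2$ coprime to $m'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem:means}(2), there is a mean $q$ of arity $\ell\equiv1\pmod m$. Lemmas \ref{lem:means}(1) and \ref{lem:factor}(1) give $\prod\chi(z_i)=\chi(q(z))^\ell=\chi(q(z))$.

(2) The nonzero values of $\chi$ include $1$, and the sum shows that they are closed under multiplication. They form a group of order at most $|A|$ dividing $m$. Hence $\chi^{m'+1}=\chi$.

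Choose $\ell'\geq1$ with $\ell\ell'\equiv1\pmod{m'}$, and $j\geq0$ with $\ell\ell'+jm'\equiv1\pmod m$. Define $q(z_1,\ldots,z_\ell)$ by applying a sum to $\ell'$ copies of each $z_i$ and $jm'$ further copies of $z_1$. Then $\chi(q(z))^\ell=\prod\chi(z_i)$ for every character. By \eqref{eq:expansion}, identity \eqref{eq:mean} holds in each set $Z_\beta$ of Lemma \ref{lem:normal}. These sets and the singletons of $I$ form the required partition.
\end{proof}

\subsection{From a sum to a modulus}

\begin{prop}\label{prop:upper}
If there is a sum, then over $K$ we have $\rho(d)\leq3(m+1)^{2Rd}$. If moreover no character takes the value zero, then $\rho(d)\leq1+Rd(1+4\log_2m)$.
\end{prop}

\begin{proof}
Put $D=Rd$ and $E=F(n)$. An endomorphism $s\in E^n$ acts on $KE^d$. Applying a linear functional to its matrix gives a function $\phi\colon E^n\to K$, which is a linear combination of functions $s\mapsto\lambda(t(s))$ with $t\in E^d$ and $\lambda\colon E^d\to K$. By linear duality, it suffices to show that a nonzero such $\phi$ is nonzero at some $s$ whose entries lie in a subalgebra with the stated number of generators.

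Let $\Psi$ consist of the nonzero products of constants in $\Gamma$ and functions $\chi\circ e$, where $\chi$ is a character and $e\colon E\to A$ is a homomorphism. Each $\psi\in\Psi$ satisfies $\psi(c(z))=\prod\psi(z_i)$ for every sum $c$. So a linear relation among these functions on $E$ also holds on $\Phi(E)$. By Lemma \ref{lem:basis}, a set $\Psi_0$ of representatives of $\Psi$ up to scalars is linearly independent on $E$.

Extend $\Psi_0$ to a basis of $K^E$ using indicator functions of points. All basis functions take values in $\Gamma$. Expand $\phi$ in the resulting basis of tensors $f_1\otimes\cdots\otimes f_n$.

Homomorphisms to $A$ separate the points of $E$. Hence $\lambda(t(s))$ is a linear combination of products of functions of the elements $e(t_j(s))\in A$. Expand these using \eqref{eq:expansion} and one normal form for each of $t_1,\ldots,t_d$. The normal forms have at most $D$ sets $Z_\beta$ in total, and the union $I$ of their remaining variables has size at most $D$. So $\lambda(t(s))$ is a linear combination of functions
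$$\theta\big((s_i)_{i\in I}\big)\prod_{\beta}\ \prod_{i\in Z_\beta}\psi_\beta(s_i),\qquad\psi_\beta\in\Psi.$$
Consequently every tensor occurring in $\phi$ has the following property:
\begin{itemize}
\item[$(*)$] there are $\psi_1,\ldots,\psi_D\in\Psi$ such that, for all but at most $D$ indices $i$, the function $f_i$ is proportional to the product of a subfamily of the $\psi_\beta$.
\end{itemize}

Choose an occurring tensor for which the set $U=\{f_1,\ldots,f_n\}$ is as large as possible. By $(*)$, $|U|\leq D+2^D$. Choose a set $I'$ of $|U|$ positions that displays every member of $U$. Let $\phi'$ be the coefficient of $\bigotimes_{i\in I'}f_i$ in $\phi$, regarded as a function of the other coordinates. It is nonzero, and by maximality it involves only functions from $U$.

By $(*)$, the functions in $U$ divide $E$ into at most $(m+1)^{2D}$ joint level sets. So $\phi'$ is nonzero at a point with at most that many distinct entries. Since $\phi'$ is a linear combination of functions obtained from $\phi$ by fixing the coordinates in $I'$, this point extends to one at which $\phi\neq0$. The extended point has at most $D+2^D+(m+1)^{2D}\leq3(m+1)^{2D}$ distinct entries. This proves the first bound.

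Now suppose no character takes the value zero. Fix $o\in E$, and take $\Psi_0=\{\psi\in\Psi:\psi(o)=1\}$, a group of exponent dividing $m$. Choose an occurring tensor with as many factors outside $\Psi_0$ as possible. Subject to this, make the subgroup $G$ generated by its other factors as large as possible. By $(*)$, at most $D$ factors lie outside $\Psi_0$, and $|G|\leq m^{2D}$.

Let $I'$ consist of the positions of the factors outside $\Psi_0$, together with at most $\log_2|G|$ positions whose factors generate $G$. The corresponding $\phi'$ involves only functions in $G$. It therefore depends on each coordinate only through the evaluation map $E\to\Hom(G,K^\times)$. The image of this map is a subgroup, because $c(z,z',o,\ldots,o)$ maps to the product of the images of $z$ and $z'$. Hence a subalgebra generated by $o$ and at most $\log_2|G|$ other elements maps onto that image.

So $\phi'$ is nonzero at a point with entries in this subalgebra. Extending that point as before uses at most $D+2\log_2|G|+1$ generators in all.
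\end{proof}

\subsection{From a modulus to a sum}\label{sec:necessity}
In this subsection we also assume that every $\rho(d)$ is finite over $K$. For a finite set $Y$, let $F(Y+n)$ be the free algebra on $Y$ and $n$ further variables. Given a character $\chi$, a surjection $\alpha\colon Y\to A$, and $a\in A^n$, define
$$\langle\chi,\alpha,a\rangle\colon F(Y+n)\to\Gamma,\qquad u\mapsto\chi(u(\alpha,a)).$$
The next lemma transfers a modulus from operations to these functions.

\begin{lem}\label{lem:transfer}
Let $(\chi_l,\alpha_l)_{l\in\Lambda}$ be a finite family of characters and surjections $Y\to A$, and put $\rho=\rho(|Y|+|\Lambda|)$. For each $n$ there are scalars $\omega_s$, indexed by the tuples $s\in F(Y+n)^n$ whose entries lie in a subalgebra with $\rho$ generators, such that
$$\sum_s\omega_s\bigotimes_l\big[\langle\chi_l,\alpha_l,s(\alpha_l,a_l)\rangle\big]=\bigotimes_l\big[\langle\chi_l,\alpha_l,a_l\rangle\big]$$
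for all choices of $a_l\in A^n$.
\end{lem}

\begin{proof}
Some combination of endomorphisms factoring through $\rho g$ acts as the identity on $KF(Y+n)^{|Y|+|\Lambda|}$. Apply it to a tuple that begins with the variables $Y$, and keep only the basis vectors that still begin with $Y$. This selects the endomorphisms that fix $Y$. We obtain scalars $\omega_s$ with
\begin{equation}\label{eq:pinned}
\sum_s\omega_s\bigotimes_l[t_l(Y,s)]=\bigotimes_l[t_l]\qquad\text{for all }t_l\in F(Y+n).
\end{equation}

For each $l$, choose a stable $H_l$ with $h=1$ and a parameter value at which $\chi_l$ appears. Write this value as $\alpha_l(y_l)$ for a tuple $y_l$ in $Y$. Take $t_l=H_l(\sigma_l;y_l)$, where $\sigma_l\in\Phi(F(Y+n))$ is arbitrary. By \eqref{eq:expansion}, for every $z\in A^n$,
$$[t_l(\alpha_l,z)]=\sum_\chi\langle\chi,\alpha_l,z\rangle(\sigma_l)\,v_{l,\chi},\qquad v_{l,\chi_l}\neq0.$$

The restriction of $\langle\chi,\alpha_l,z\rangle$ to $Y$ is $\chi\circ\alpha_l$. So for fixed $l$, two of these functions can be proportional only if they are equal and have the same $\chi$. By Lemma \ref{lem:basis}, the distinct ones are linearly independent as functions of $\sigma_l$. Evaluate the $l$th factor of \eqref{eq:pinned} at $(\alpha_l,a_l)$, and compare the terms with $\chi=\chi_l$ in every factor. Cancelling $\bigotimes_l v_{l,\chi_l}$ gives the lemma.
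\end{proof}

An operation $u$ on a set is \textbf{idempotent} if $u(x,\ldots,x)=x$, and \textbf{cyclic} if it is invariant under cyclic shifts of its variables. We use the following result.

\begin{thm}[Taylor \cite{Taylor}; Barto--Kozik {\cite[Theorem 4.1]{BK}}]\label{thm:BK}
Let $B$ be a finite algebra, of any signature, all of whose operations are idempotent. Either $B$ has a cyclic term operation of every prime arity greater than $|B|$, or the variety generated by $B$ contains a two-element algebra in which every operation is a projection.
\end{thm}

\begin{prop}\label{prop:sum}
There is a sum.
\end{prop}

\begin{proof}
Identify $a,a'\in A$ if $\chi(u(a))=\chi(u(a'))$ for all characters $\chi$ and unary polynomials $u$. This relation is a congruence, and the characters factor through the quotient $\bar A$. Let $Y=A\sqcup A$, and let $\Omega$ be the set of surjections $Y\to A$. Each $u\in F(Y+n)$ defines an $n$-ary operation on $B=\bar A^\Omega$, acting by $u(\alpha,-)$ in the coordinate $\alpha$. Make $B$ an algebra using those operations of this kind that are idempotent. They include the projections and are closed under composition.

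\emph{Step 1: the second case of Theorem \ref{thm:BK} does not occur.} Suppose it does, and let $\kappa(u)$ be the index of the projection corresponding to an idempotent operation $u$. For $S\subseteq\{1,\ldots,n\}$ and any $n$-ary $u$, let $u^S(x,x')$ be obtained by putting $x$ in the positions of $S$ and $x'$ elsewhere. Then $u^S$ is idempotent exactly when $u$ is. In that case, $\kappa(u^S)=1$ exactly when $\kappa(u)\in S$.

Apply Lemma \ref{lem:transfer} with $\Lambda$ the set of all quadruples $l=(\chi,\alpha,a,a')$, where $\chi$ is a character, $\alpha\in\Omega$, and $a,a'\in A$. Take $n>|F(\rho)|$. Given $S$, let $a_l$ have $a$ in the positions of $S$ and $a'$ elsewhere.

Since $\alpha$ is surjective, $\langle\chi,\alpha,z\rangle$ determines $\chi(u(z_i))$ for every unary polynomial $u$. So the tensor attached to $s$ in the lemma determines the binary operations $s_1^S,\ldots,s_n^S$ on $B$. Apply the functional that is $1$ on the tensors for which all of these are idempotent with $\kappa=1$, and is $0$ on the others. We get
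$$\sum_{\substack{s\text{ with all }s_i\text{ idempotent}\\ \kappa(s_1),\ldots,\kappa(s_n)\in S}}\omega_s=
\begin{cases}1&\text{if }S=\{1,\ldots,n\},\\0&\text{otherwise.}\end{cases}$$
Each $s$ has at most $|F(\rho)|<n$ distinct entries, so the $\kappa(s_i)$ omit some index. Multiplying by $(-1)^{|S|}$ and summing over $S$ gives $0=(-1)^n$, a contradiction.

\emph{Step 2: a sum with parameters.} By Dirichlet's theorem there is a prime $N>|B|$ with $N\equiv1\pmod m$. By Theorem \ref{thm:BK}, some $c\in F(Y+N)$ is idempotent and cyclic on $B$.

Fix a character $\chi$ and $\alpha\in\Omega$. By Lemma \ref{lem:factor}, we can write $\chi(c(\alpha,z))=\prod_jf_j(z_j)$. Idempotence gives $\prod_jf_j=\chi$. Multiplying over all cyclic shifts of $z$, we find
\begin{equation}\label{eq:cyclic}
\chi(c(\alpha,z))=\chi(c(\alpha,z))^N=\prod_i\prod_jf_j(z_i)=\prod_i\chi(z_i).
\end{equation}

\emph{Step 3: removing the parameters.} Write an arbitrary map $\alpha\colon Y\to A$ as a pair of maps $\alpha',\alpha''\colon A\to A$. By Lemma \ref{lem:factor} again,
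$$\chi(c(\alpha,z))=f'(\alpha')f''(\alpha'')f(z).$$
If $\alpha'$ or $\alpha''$ is the identity, then $\alpha\in\Omega$, and this expression is the nonzero function $\prod\chi(z_i)$. So $f'$ and $f''$ are both constant, and \eqref{eq:cyclic} holds for every $\alpha$. Substituting $z_1$ for all the variables in $Y$ gives a sum.
\end{proof}

\begin{prop}\label{prop:lower}
If some character takes the value zero, then $\rho(|A|+2j)\geq2^{-|A|}\binom{2j}{j}$ for all $j\geq1$.
\end{prop}

\begin{proof}
Suppose $\chi(b)=0$ and $\chi(b')\neq0$. Let $|\Lambda|=2j$, and list its $j$-element subsets as $S_1,\ldots,S_n$. Let the $i$th entry of $a_l\in A^n$ be $b$ if $l\in S_i$, and $b'$ otherwise. Apply Lemma \ref{lem:transfer} with $Y=A$, every $\alpha_l$ equal to the identity $\alpha$, and every $\chi_l=\chi$. Some $s$ must produce the tensor on the right-hand side. For this $s$,
$$S_i=\{l:\chi(s_i(\alpha,a_l))=0\}.$$

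Write $s_i=u_i(v_1,\ldots,v_\rho)$, with the $v_p$ independent of $i$. Fix $i$ and a point at which $\chi\circ u_i$ is nonzero. Let $f_p$ be obtained from $\chi\circ u_i$ by fixing all but the $p$th argument at that point. By Lemma \ref{lem:factor}, $S_i$ is the union of the sets
$$W_p=\{l:f_p(v_p(\alpha,a_l))=0\}.$$
By the same lemma, $a\mapsto f_p(v_p(\alpha,a))$ is a product of functions of one variable. So each $W_p$ is a union of some of the sets $S_1,\ldots,S_n$ and their complements. A nonempty $W_p$ therefore has at least $j$ elements, and equals $S_i$.

Thus every $S_i$ has the form $\{l:v_p(\alpha,a_l)\in U\}$ for some $p\leq\rho$ and $U\subseteq A$. Hence $n\leq\rho\,2^{|A|}$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:general}}

\begin{prop}\label{prop:one}
Suppose $k$ is Artinian and all $F(n)$ are finite. Then $\rho(d)$ is finite over $k$ for all $d$ if and only if $g$ has a mean over $k$.
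\end{prop}

\begin{proof}
By Lemma \ref{lem:rings}, finiteness of $\rho(d)$ can be tested over the algebraic closures $K$ of the finitely many residue fields. Their positive characteristics are the primes not invertible in $k$.

Suppose there is a mean over $k$, of arity $\ell$. Lemmas \ref{lem:means} and \ref{lem:meanperiod} give the hypotheses of \S\ref{sec:characters}, with $m$ coprime to $\ell$ and hence invertible in each $K$. Apply Lemma \ref{lem:sum}(1) and Proposition \ref{prop:upper}.

Conversely, suppose every $\rho(d)$ is finite. For each $K$, Lemma \ref{lem:modperiod} and Proposition \ref{prop:sum} give a sum. Lemma \ref{lem:sum}(2) then gives a mean of arity $\operatorname{char}K$ if this is positive, and of arity $m+1$ otherwise. Combine these means by Lemma \ref{lem:means}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose $\D$ is dimension zero. Theorem \ref{thm:WG} gives (1) and (3). Given $g$, let $\mathcal E$ be the full subcategory on the objects $ng$ with $n\geq1$. For $d\in\mathcal E$, any subrepresentation of $k\Hom(d,-)|_{\mathcal E}$ is the restriction of the $\D$-subrepresentation it generates. So $\mathcal E$ is dimension zero. By Theorem \ref{thm:WG}, the function $\rho$ of $g$ is finite, and Proposition \ref{prop:one} gives (2).

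Conversely, assume (1)--(3) and fix $d$. For $g\in\gamma(d)$, put $g'=g\sqcup d$. By Proposition \ref{prop:one}, there is a $\rho_g$ with $ng'\leq_{g'}\rho_gg'$ for all $n\geq1$. The restriction map $\Hom(g',ng')\to\Hom(d,ng')$ is onto, so $ng'\leq_d\rho_gg'$ as well.

Suppose $x\leq_d ng$. If there is an arrow $d\to x$, then every arrow $ng\to x$ extends to $ng'$, and so $x\leq_d ng'$. If there is none, this relation holds trivially. By transitivity, $\mu(d)=\{\rho_gg':g\in\gamma(d)\}$ is a homological modulus, and Theorem \ref{thm:WG} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every object is a retract of some $ng_S$, where $g_S$ is the coproduct of a subset $S$ of the generators. So condition (3) of Theorem \ref{thm:general} holds with $\gamma(d)$ the set of all $g_S$. This proves the first statement.

For the second, suppose $g$ generates $\D$ and has a mean over $k$. Every object $d$ is initial or a retract of some $eg$ with $e\geq1$. In either case there is an arrow $d\to eg$, with $e\geq1$, for which $\Hom(eg,ng)\to\Hom(d,ng)$ is onto for all $n\geq1$. Hence $ng\leq_d\rho(e)g$. We may take $\mu(d)$ to consist of $\rho(e)g$ and an initial object.
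\end{proof}

\subsection{Proof of Theorem \ref{thm:growth}}
By Lemma \ref{lem:rings}, we may assume $k=K$. As in Proposition \ref{prop:one}, the hypotheses of \S\ref{sec:characters} hold and there is a sum. The algebra $F(d)$ is a retract of $F(\rho(d))$, and $|A|\geq2$. Counting homomorphisms to $A$ gives $d\leq\rho(d)$.

If no character takes the value zero, Proposition \ref{prop:upper} gives the first estimate. Otherwise Propositions \ref{prop:upper} and \ref{prop:lower}, with monotonicity of $\rho$, give the second.

By \eqref{eq:expansion}, the first case occurs exactly when $H(\sigma+ma;y)=H(\sigma;y)$ identically for every stable $H$ with $h=1$. For two fields we can use a mean over both, and so the same $A$ and $m$. The condition is then the same for both. It holds for sets, where a stable function cannot depend on $\sigma$. It fails for relations, where the join of the elements of $\sigma$ is stable. \qed

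\subsection{Proof of Theorem \ref{thm:decide}}
The algebra $A$ is faithful, and all $F(n)$ are finite. Apply Lemmas \ref{lem:meanperiod} and \ref{lem:sum} with $K=\mathbb C$. They show that a mean of arity $\ell$ yields a mean of every prime arity that divides $\ell$ or exceeds $|A|$.

Put $\delta=0$ if there is no mean whose arity is the least prime exceeding $|A|$. Otherwise let $\delta$ be the product of the primes $\ell\leq|A|$ for which there is no mean of arity $\ell$. By Theorem \ref{thm:main} and Lemma \ref{lem:means}(2), $\delta$ has the required property. The operations of a given arity can be listed, so it remains to decide whether a given operation $q$, of arity $\ell$, is a mean.

Put $m_0=|A|!$. Call a symmetry class of a term \emph{good} if \eqref{eq:mean} holds there, and \eqref{eq:period} holds there with $m_0$ in place of $m$. An identity holds vacuously in a class too small for it. Call a set of variables \emph{sparse} if it contains at most one variable from each good class. Call a term \emph{read-once} if each of its variables occurs exactly once. We claim that $q$ is a mean if and only if the sparse sets of read-once terms have bounded size.

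Suppose $q$ is a mean. There are boundedly many symmetry classes, and the large ones satisfy \eqref{eq:mean}. A large class also contains $m_0+2$ variables from one set $Z_\beta$ of the normal form. Since every character satisfies $\chi^{m_0+1}=\chi$, the class satisfies \eqref{eq:period} for $m_0$. So all large classes are good, and sparse sets are bounded.

Conversely, suppose sparse sets are bounded. Any operation $t'$ arises from a read-once term $t$ by substituting variables for variables. In $t$, mark one variable in each good class and all variables outside good classes. This set is sparse, hence bounded. Put each variable of $t'$ that is substituted for a marked variable in a singleton part. Sort the remaining variables by their multiplicities in each good class, recording only whether each multiplicity is zero and its residue modulo $m_0$. This gives boundedly many parts, and $t'$ is symmetric in each by \eqref{eq:period}.

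Now take $z_1,\ldots,z_\ell$ from one part, and a good class in which they occur. Their multiplicities there are congruent modulo $m_0$ to some $j$ with $1\leq j\leq m_0$. Using \eqref{eq:period}, change their surplus copies into copies of the value at the marked variable, so that each $z_i$ occurs $j$ times. Apply \eqref{eq:mean} $j$ times. Then use \eqref{eq:period} to change the surplus into copies of $q(z)$. Doing this in every good class shows that $q$ is a mean, which proves the claim.

Finally, a read-once term is a finite labeled tree whose variables are leaves. An assignment is a partition of these leaves into $|A|$ sets, and its value is definable in monadic second-order logic. Hence so is the property of being a sparse set. By the theorem of Thatcher--Wright \cite{TW} and Doner \cite{Doner}, a monadic second-order class of finite labeled trees is recognized by a tree automaton computable from the formula. Apply this to trees with a distinguished sparse set. Recording one letter for each distinguished leaf gives a context-free language, with a computable grammar. The sparse sets are bounded exactly when this language is finite, and finiteness of a context-free language is decidable. \qed

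\begin{thebibliography}{99}

\bibitem{BK} L. Barto and M. Kozik, \emph{Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem}, Log. Methods Comput. Sci. \textbf{8} (2012), no. 1:07.

\bibitem{BT} S. Bouc and J. Th\'evenaz, \emph{Correspondence functors and finiteness conditions}, J. Algebra \textbf{495} (2018), 150--198.

\bibitem{Connell} I. G. Connell, \emph{On the group ring}, Canad. J. Math. \textbf{15} (1963), 650--685.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Springer, 1996.

\bibitem{DG} A. Djament and T. Gaujal, \emph{Repr\'esentations g\'en\'eriques des groupes lin\'eaires finis en in\'egale caract\'eristique}, Bull. Soc. Math. France \textbf{152} (2024), 295--354.

\bibitem{DTV} A. Djament, A. Touz\'e, and C. Vespa, \emph{D\'ecompositions \`a la Steinberg sur une cat\'egorie additive}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023), 427--516.

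\bibitem{Doner} J. Doner, \emph{Tree acceptors and some of their applications}, J. Comput. System Sci. \textbf{4} (1970), 406--451.

\bibitem{EGH} B. Eckmann, T. Ganea, and P. J. Hilton, \emph{Generalized means}, in Studies in Mathematical Analysis and Related Topics, Stanford Univ. Press, 1962, 82--92.

\bibitem{FKR} S. Fioravanti, M. Kompatscher, and B. Rossi, \emph{Clonoids over vector spaces}, arXiv:2602.04034.

\bibitem{Gitlin} A. Gitlin, \emph{New examples of dimension zero categories}, arXiv:1709.06971.

\bibitem{KK} K. A. Kearnes and E. W. Kiss, \emph{Finite algebras of finite complexity}, Discrete Math. \textbf{207} (1999), 89--135.

\bibitem{Kovacs} L. G. Kov\'acs, \emph{Semigroup algebras of the full matrix semigroup over a finite field}, Proc. Amer. Math. Soc. \textbf{116} (1992), 911--919.

\bibitem{Kuhn} N. J. Kuhn, \emph{Generic representation theory of finite fields in nondescribing characteristic}, Adv. Math. \textbf{272} (2015), 598--610.

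\bibitem{MW} P. Mayr and P. Wynne, \emph{Clonoids between modules}, Internat. J. Algebra Comput. \textbf{34} (2024).

\bibitem{Pirashvili} T. Pirashvili, \emph{Dold--Kan type theorem for $\Gamma$-groups}, Math. Ann. \textbf{318} (2000), 277--298.

\bibitem{SS} S. V Sam and A. Snowden, \emph{Gr\"obner methods for representations of combinatorial categories}, J. Amer. Math. Soc. \textbf{30} (2017), 159--203.

\bibitem{Taylor} W. Taylor, \emph{Varieties obeying homotopy laws}, Canad. J. Math. \textbf{29} (1977), 498--527.

\bibitem{TW} J. W. Thatcher and J. B. Wright, \emph{Generalized finite automata theory with an application to a decision problem of second-order logic}, Math. Systems Theory \textbf{2} (1968), 57--81.

\bibitem{WGUniform} J. D. Wiltshire-Gordon, \emph{Uniformly presented vector spaces}, arXiv:1406.0786.

\bibitem{WG} J. D. Wiltshire-Gordon, \emph{Categories of dimension zero}, Proc. Amer. Math. Soc. \textbf{147} (2019), 35--50.

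\bibitem{Zelmanov} E. I. Zel$'$manov, \emph{Semigroup algebras with identities}, Siberian Math. J. \textbf{18} (1977).

\end{thebibliography}

\end{document}
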